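\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\D}{\mathbf D}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title[Global stability of Riemann solutions]{Global Stability of Riemann Solutions of Arbitrary Amplitude for a Non-Convex Viscoelastic System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study one-dimensional viscoelasticity with a concave-convex stress, such as $\sigma(v)=v+v^3$, and with viscosity proportional to the elastic modulus. We prove that every solution with smooth bounded data having limits at $x=\pm\infty$ stays bounded and converges, locally in $L^2$ of the variable $x/t$, to the Liu solution of the Riemann problem. Neither the waves nor the perturbation need be small. All wave patterns are covered, including two degenerate shocks with attached rarefactions. The proof rests on two results. First, a filter of order one half in time turns the viscous system into a conservation law with memory that dissipates every convex entropy. Second, the Liu solution is the only bounded solution of the inviscid Riemann problem that satisfies all convex entropy inequalities. This uniqueness theorem requires no bound on the variation and no assumption on traces.
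\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the equations of one-dimensional viscoelasticity
\begin{equation}\label{VES}
\begin{cases}
v_t-u_x=0, & (t,x)\in\R_+\times\R,\\
u_t-\sigma(v)_x=\mu\,(\sigma'(v)u_x)_x,
\end{cases}
\end{equation}
for the strain $v$ and the velocity $u$. The total stress is $\sigma(v)+\mu\,\sigma(v)_t$, so \eqref{VES} describes a Kelvin--Voigt solid with constant retardation time $\mu>0$. The elastic stress is any function $\sigma\in C^\infty(\R)$ with
\begin{equation}\label{stress}
\sigma'(v)>0\quad\text{for all }v,\qquad v\,\sigma''(v)>0\quad\text{for }v\ne0 .
\end{equation}
The model example is $\sigma(v)=v+v^3$. To simplify signs we write $w=-u$ and $U=(v,w)$ throughout.

We prescribe initial data $U(0,x)=U_0(x)$ that approach two states $U_\pm=(v_\pm,w_\pm)$, at least in the mean:
\begin{equation}\label{far}
\lim_{A\to\infty}\frac1A\int_0^A|U_0(\pm x)-U_\pm|\,dx=0 .
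\end{equation}
One expects the solution to forget everything about $U_0$ except $U_\pm$. Its limit should then solve the inviscid system
\begin{equation}\label{E}
v_t+w_x=0,\qquad w_t+\sigma(v)_x=0,
\end{equation}
with the Riemann data
\begin{equation}\label{Ei}
U(0,x)=U_-\ \ (x<0),\qquad U(0,x)=U_+\ \ (x>0).
\end{equation}
We prove this for all $U_\pm$ and for data of any size.

\medskip\noindent\textbf{Riemann Problem for the Inviscid Model \eqref{E}.}
The characteristic speeds are $\pm\lambda(v)$, where $\lambda=\sqrt{\sigma'}$. The function $\lambda$ is strictly decreasing for $v\le0$ and strictly increasing for $v\ge0$, so genuine nonlinearity fails at $v=0$. For any $U_\pm$ there is exactly one self-similar solution $\bar U(x/t)$ built from rarefactions and from shocks that satisfy Liu's condition \cite{We,Liu74}. We call it the \emph{Liu solution}. It consists of a 1-wave in $x<0$, a middle state $U_m$, and a 2-wave in $x>0$. Each wave is a rarefaction, a shock, or a degenerate (sonic) shock attached to a rarefaction.

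\medskip\noindent\textbf{Entropy Condition.}
An entropy pair is a solution $(\eta,q)\in C^\infty(\R^2)^2$ of
\[
q_w=\eta_v,\qquad q_v=\sigma'(v)\eta_w .
\]
It is called convex if $\eta$ is convex on $\R^2$. An example is the energy
\[
\eta_*=\tfrac12w^2+\int_0^v\sigma,\qquad q_*=w\sigma(v).
\]
An \emph{entropy solution} with data $U_0$ is a function $U\in L^\infty(\R_+\times\R)$ such that
\begin{equation}\label{ent}
\eta(U)_t+q(U)_x\le0\quad\text{in }\mathcal D'(\R_+\times\R)\quad\text{for every convex pair},
\end{equation}
and $\operatorname{ess\,lim}_{t\to0}U(t)=U_0$ in $L^1_\loc$. The linear entropies give \eqref{E}. This is the class in which DiPerna \cite{Di83} proved global existence for large data under \eqref{stress}.

\medskip\noindent\textbf{Previous Stability and Uniqueness Results.}
The subject begins with the work of Il'in and Oleinik \cite{IO} on scalar equations. For a viscous gas with convex pressure, Matsumura and Nishihara \cite{MN1,MN2} treated shocks and rarefactions separately. Kang, Vasseur and Wang \cite{KVW} treated their superposition, for weak waves and small perturbations. Kang and Vasseur \cite{KV2} allowed large perturbations of a weak shock, with the viscosity law that corresponds to \eqref{VES}. Mei and Yuan \cite{MY} recently removed the restriction on the shock strength, for this law and other power laws; see also Wu and Yuan \cite{WY}.

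For non-convex viscoelasticity, single shocks were studied under small zero-mass perturbations by Kawashima and Matsumura \cite{KM}, Nishihara \cite{Ni}, and Matsumura and Mei \cite{MM}. Our starting point is the paper of Huang, Wang and Zhang \cite{HWZ}. For $\sigma(v)=v-v^3$ and constant viscosity, they proved that the superposition of a weak Liu shock and a weak rarefaction of the other family is stable under small $H^1$ perturbations. They list the stress $v+v^3$ as an open case.

For the inviscid problem, Chen and Frid \cite{CF1} showed that compactness reduces large-time behavior to uniqueness for the Riemann problem. However, uniqueness is needed in the class that compactness provides, which is $L^\infty$. Liu \cite{Liu76} proved uniqueness among piecewise smooth solutions, and Bressan and De Lellis \cite{BDL} among Liu-admissible solutions of small variation. The relative entropy method with shifts \cite{Di79,LV,KV1} allows rougher solutions. It assumes that the shock speed is monotone along the Hugoniot curve, which is false under \eqref{stress}, and that the solution has bounded variation or a strong form of traces.

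\medskip\noindent\textbf{Large Waves under Large Perturbations.}
There are two main difficulties. The first is that physical viscosity acts on one equation only. The usual estimates therefore give neither an invariant region nor the inequalities \eqref{ent}; compare \cite{CP}. For a non-convex stress this matters, because the energy inequality alone admits shocks that violate Liu's condition \cite{LeF}. We replace $w$ by $\hat w=(1+\mu\partial_t)^{-1/2}w$. Up to an initial layer, $(v,\hat w)$ solves \eqref{E} with $\partial_t$ replaced by $\partial_t(1+\mu\partial_t)^{-1/2}$ in \emph{both} equations. Such memory operators dissipate every convex entropy. This mechanism is known for scalar laws \cite{CGL} and for the implicit time discretization of \eqref{E} \cite{DST}.

The second difficulty is uniqueness. We show that the flux through $x=0$ of the energy relative to $U_m$ has a nonnegative time integral. By reflection the integral is also nonpositive, and the case of equality identifies the solution. We use a shift, as in \cite{Di79,LV}, but no weight. The shift is the front beyond which the solution stays in an invariant region determined by $U_+$. Ahead of it, the relative energy is bounded below by a convex function of $v$ alone. We estimate that function by following each strain level at its own speed. (Levels that move separately also appear, in a different way, in \cite{MY}.) What remains is an elementary inequality that holds at every amplitude.

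\subsubsection*{Notations}
\begin{itemize}
\item $C_b^\infty$ is the space of smooth functions that are bounded together with each derivative. The letter $C$ stands for a positive constant, and $a\vee b=\max\{a,b\}$.
\item The \emph{production} of a pair on a function $U$ is the distribution $\eta(U)_t+q(U)_x$.
\item $U_L$ and $U_R$ denote the left and right states of a jump.
\end{itemize}

Section~\ref{sec2} describes the waves and the entropies, and states the results. Section~\ref{sec3} reformulates \eqref{VES}, constructs the shift, and deduces the theorems from an estimate on a half-line. Section~\ref{sec4} proves that estimate. The Appendix contains the proofs of two lemmas on traces and curves.

\section{Preliminaries and Main Results}\label{sec2}

\subsection{The Liu Solution}
Let $\Lambda(v)=\int_0^v\lambda$. The Riemann invariants $r=w+\Lambda(v)$ and $z=w-\Lambda(v)$ are global coordinates. By \eqref{stress}, $|\Lambda|$ is convex, and so are
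\[
\rho=w+|\Lambda(v)|=r\vee z,\qquad \check\rho=-w+|\Lambda(v)|=(-r)\vee(-z).
\]
We shall use the two symmetries
\[
\mathsf S_1:\ (x,w)\mapsto(-x,-w),\qquad
\mathsf S_2:\ (v,w,\sigma(\cdot))\mapsto(-v,-w,-\sigma(-\,\cdot)).
\]
Both preserve \eqref{VES}, \eqref{stress}, entropy solutions and Liu solutions. Both exchange $\rho$ and $\check\rho$.

By symmetry it suffices to describe the 2-wave when $v_+<v_m$ or $v_+=v_m\le0$. The concave envelope of $\sigma$ on $[v_+,v_m]$ equals $\sigma$ on an interval $[v_+,v_*]$ and is a chord of slope $s^2$ on $[v_*,v_m]$, where $s>0$. There are four cases.
\begin{itemize}
\item \textbf{Case 1 (rarefaction):} $v_+\le v_*=v_m\le0$, and we set $s=\lambda(v_m)$.
\item \textbf{Case 2 (degenerate shock and rarefaction):} $v_+\le v_*<0<v_m$ and $s=\lambda(v_*)$.
\item \textbf{Case 3 (non-degenerate shock across $v=0$):} $v_+=v_*<0<v_m$ and $s>\lambda(v_*)$.
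\item \textbf{Case 4 (shock in the convex range):} $0\le v_+=v_*<v_m$.
\end{itemize}
Define $U_*=(v_*,w_*)$ by $z(U_*)=z(U_+)$. Then
\begin{equation}\label{RH}
w_m-w_*=s(v_m-v_*),\qquad \sigma(v_m)-\sigma(v_*)=s^2(v_m-v_*).
\end{equation}
We have $\bar U(\xi)=U_m$ for $0<\xi<s$. For $s<\xi<\lambda(v_+)$, the state $\bar U(\xi)$ is given by $\lambda(\bar v)=\xi$, $\bar v<0$ and $z=z(U_+)$. For larger $\xi$ it equals $U_+$.

The Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Lambda(b)-\Lambda(a)<\sqrt{(b-a)(\sigma(b)-\sigma(a))}\qquad(a<b).
\end{equation}
Hence, in Cases 2--4,
\begin{equation}\label{order}
z(U_m)>z(U_+),\qquad \rho(U_+)<\rho(U_m),\qquad \check\rho(U_m)<\check\rho(U_+).
\end{equation}

\subsection{Entropy Pairs and Admissible Jumps}
The constructions in the next two lemmas are classical; see \cite{Da87} and \cite[Chapter XII]{Da}. Fix a smooth convex function $\chi\ge0$ that vanishes exactly on $(-\infty,0]$.

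\begin{lemma}\label{convex}
\begin{enumerate}
\item An entropy whose Hessian is nonnegative on the line $v=0$ is convex.
\item Let $U$ be an entropy solution and $\D=-\eta_*(U)_t-q_*(U)_x\ge0$. The production of any pair on $U$ is a Radon measure, bounded in absolute value by $C\D$. Here $C$ depends only on the pair and on $\|U\|_\infty$.
\item For every $M\in\R$ there is a convex pair $(\eta^M,q^M)$ such that $\eta^M=0$ on $\{\rho\le M\}$, $\eta^M>0$ elsewhere, and
\[
\eta^M_w\ge0,\qquad |q^M|\le\lambda\eta^M,\qquad q^M\le0\ \text{ for }v\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $a_\pm=\lambda\eta\pm q$, the entropy equations are
\[
(\partial_v\mp\lambda\partial_w)a_\pm=\frac{\lambda'}{2\lambda}(a_++a_-).
\]
We may prescribe $(\eta,q)$ on $v=0$. The value at $U$ depends only on the data between $w=r(U)$ and $w=z(U)$. Since $v\lambda'\ge0$, iteration along characteristics shows that data with $a_\pm\ge0$ give
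\begin{equation}\label{pos}
a_+(U)\ge a_+(0,r(U))\ge0,\qquad a_-(U)\ge a_-(0,z(U))\ge0 .
\end{equation}

Because $\eta_{vv}=\lambda^2\eta_{ww}$, the Hessian is nonnegative exactly when $\lambda\eta_{ww}\pm\eta_{vw}\ge0$. So (1) is \eqref{pos} for the pair $(\eta_{ww},q_{ww})$.

For (2), cut off the data on $v=0$ outside a large interval. This does not change the pair on the range of $U$, and now $C\eta_*\pm\eta$ are convex by (1).

For (3), take $\eta=\chi(w-M)$ and $q=0$ on $v=0$. Then \eqref{pos} and the domain of dependence give the zero set and the bound on $|q^M|$. A convex function that vanishes for very negative $w$ has $\eta_w\ge0$. Hence $q_v\ge0$, which gives the last inequality.
\end{proof}

\begin{lemma}\label{edge}
Let $\mathcal R$ be a compact rectangle in the $(r,z)$-plane. There is $\delta>0$ such that, whenever the line $r=k$ meets $\mathcal R$, some pair vanishes for $r\le k$ and has $\eta_r>0$ on $\mathcal R\cap\{k<r\le k+\delta\}$. For any constant $c$ this pair satisfies
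\begin{equation}\label{edgeflux}
(q-c\eta)(r,z)=\int_k^r\big(\lambda(r',z)-c\big)\,\eta_r(r',z)\,dr' .
\end{equation}
Likewise, some pair vanishes for $r\ge k$ and has $\eta_r>0$ on $\mathcal R\cap\{k-\delta\le r<k\}$. The same statements hold for $z$, with $-\lambda$ in place of $\lambda$.
\end{lemma}

\begin{proof}
In these coordinates $q_r=\lambda\eta_r$ and $q_z=-\lambda\eta_z$. Thus $A=\sqrt\lambda\,\eta_r$ and $B=\sqrt\lambda\,\eta_z$ must satisfy
\[
A_z=-\frac{\lambda_r}{2\lambda}B,\qquad B_r=-\frac{\lambda_z}{2\lambda}A .
\]
Solve this Goursat problem with $A=\chi(r-k)$ on a line $z=\mathrm{const}$ meeting $\mathcal R$, and with $B=0$ on $r=k$. The solution vanishes for $r\le k$, and we take $\eta=q=0$ there. Since $\chi$ is nondecreasing, Gronwall's inequality gives $|A-\chi(r-k)|\le C(r-k)\chi(r-k)$ in $\mathcal R\cap\{r\ge k\}$, with $C$ independent of $k$. The other three constructions are the same.
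\end{proof}

We call these \emph{edge pairs}. We also need the exponential pairs of Lax \cite{Lax}. Given $v_1\in\R$ and $k>0$, let $\beta_k$ solve $\beta_k'=k(\lambda^2-\beta_k^2)$ with $\beta_k(v_1)=0$. Then
\begin{equation}\label{exp}
E_k^\pm=\exp\Big(\pm kw+k\int_0^v\beta_k\Big)\quad\text{is an entropy with flux}\quad\pm\beta_kE_k^\pm .
\end{equation}
By comparison with constants, $\beta_k$ exists globally, has the sign of $v-v_1$, and tends to $\lambda(v)\operatorname{sgn}(v-v_1)$ as $k\to\infty$, locally uniformly in $v\ne v_1$.

A jump $(U_L,U_R,c)$ is \emph{admissible} if $(q-c\eta)(U_R)\le(q-c\eta)(U_L)$ for every convex pair. Its energy dissipation is
\[
D=(q_*-c\eta_*)(U_L)-(q_*-c\eta_*)(U_R)\ge0 .
\]

\begin{lemma}\label{jump}
An admissible jump with $c\ge0$ and $U_L\ne U_R$ has $c>0$, $v_L\neq v_R$ and $D>0$. If $v_L<v_R$, then $\rho(U_L)<\rho(U_R)$. If $v_L>v_R$, then
\[
c\ge\lambda(v_R),\qquad
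D=c\max_{y\ge v_R}\int_{v_R}^y\big[\sigma(v_R)+c^2(\ell-v_R)-\sigma(\ell)\big]\,d\ell .
\]
\end{lemma}

\begin{proof}
The linear entropies give $[w]=c[v]$ and $[\sigma]=c^2[v]$. Hence $v_L\ne v_R$ and $c>0$, and the statement on $\rho$ follows from \eqref{CS}.

By $\mathsf S_2$ we may now assume $v_L>v_R$. Let $f(\ell)$ be the integrand above. The jump relations give $D=c\int_{v_R}^{v_L}f$. Since $D\ge0$ and $\sigma$ is strictly concave for $v\le0$, we have $v_L>0$.

If $v_R\ge0$, then $c>\lambda(v_R)$ by convexity. If $v_R<0$, use $E_k^-$ with $v_1=0$, which is convex by Lemma~\ref{convex}(1). We obtain
\[
(-\beta_k(v_R)-c)E_k^-(U_R)\le(-\beta_k(v_L)-c)E_k^-(U_L)<0,
\]
and $k\to\infty$ gives $c\ge\lambda(v_R)$. Thus $f'=c^2-\sigma'$ is first positive and then negative on $(v_R,\infty)$. As $f(v_R)=f(v_L)=0$, we get $f>0$ on $(v_R,v_L)$ and $f<0$ beyond $v_L$. This proves the formula for $D$ and shows that $D>0$.
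\end{proof}

We use the following theorem of DiPerna \cite{Di83}, combined with Murat's lemma; see also \cite[Chapter XVII]{Da}.

\begin{lemma}\label{diperna}
Assume \eqref{stress}. Let $U^n$ be bounded in $L^\infty$ on an open subset of $\R^2$. Suppose that, for every pair, the productions on $U^n$ are the sum of a sequence tending to zero in $H^{-1}_\loc$ and a locally bounded sequence of measures. Then a subsequence of $U^n$ converges almost everywhere.
\end{lemma}

Our main results are the following three theorems. In all of them $\sigma$ satisfies \eqref{stress} and $U_\pm\in\R^2$ are arbitrary.

\begin{theorem}[Large-time behavior]\label{main}
Let $\mu>0$, and let $U_0\in C_b^\infty(\R)$ satisfy \eqref{far}. Then \eqref{VES} has a unique solution that belongs to $C_b^\infty([0,T]\times\R)$ for every $T$. It is bounded on $\R_+\times\R$ by a constant that depends only on $\sigma$ and $\|(U_0,\mu v_{0x})\|_\infty$. Moreover, for every $A>0$,
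\begin{equation}\label{conv}
\lim_{t\to\infty}\int_{-A}^A|U(t,t\xi)-\bar U(\xi)|^2\,d\xi=0 .
\end{equation}
\end{theorem}

\begin{theorem}[Uniqueness]\label{unique}
Every entropy solution of \eqref{E}--\eqref{Ei} equals the Liu solution $\bar U(x/t)$ almost everywhere.
\end{theorem}

\begin{theorem}[Vanishing viscosity]\label{vv}
Let $U^\mu$ solve \eqref{VES} with data $U_0^\mu\in C_b^\infty(\R)$. Suppose that $\|(U_0^\mu,\mu v^\mu_{0x})\|_\infty\le C$ and that $U_0^\mu\to U_0$ in $L^1_\loc$ as $\mu\to0$. Then every sequence $\mu\to0$ has a subsequence along which $U^\mu$ converges boundedly almost everywhere to an entropy solution with data $U_0$. If $U_0$ is given by \eqref{Ei}, the whole family converges to $\bar U(x/t)$ in $C([0,T];L^2_\loc(\R))$ for every $T$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} needs no smallness, integrability or zero-mass condition. It includes the pattern of \cite{HWZ}, a rarefaction and a Liu shock, for $\sigma(v)=v+v^3$. It also includes the patterns with three or four elementary waves.
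\end{remark}

\begin{remark}
Theorem~\ref{main} does not contain the theorem of \cite{HWZ}, and it does not settle their question in its literal form. Our viscosity coefficient is $\mu\sigma'(v)$ and theirs is constant. We do not treat $v\sigma''<0$. The limit \eqref{conv} determines all states and wave speeds, but it does not describe the viscous shock layers.
\end{remark}

\begin{remark}
Theorem~\ref{unique} does not refer to any viscosity. It applies to the limit of any bounded approximation that is consistent with \eqref{ent}, such as those in \cite{Di83,DST}. It is false if \eqref{ent} is required for the energy only, because of the undercompressive shocks described in \cite{LeF}.
\end{remark}

\section{Set-up of the Problem and Proofs of the Theorems}\label{sec3}

\subsection{Reformulation of the Viscous System}
By scaling $t$ and $x$ we take $\mu=1$ in this subsection. The effective velocity $h=w+\sigma(v)_x$ satisfies
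\begin{equation}\label{h}
v_t+h_x=\sigma(v)_{xx},\qquad h_t=-\sigma(v)_x=w-h .
\end{equation}
Thus $h=e^{-t}h_0+e^{-t}*w$, where $*$ is convolution over $(0,t)$. Our new unknown lies halfway between $w$ and $h$. Set
\[
K(t)=\frac{e^{-t}}{\sqrt{\pi t}},\qquad \hat w=K*w,\qquad \hat U=(v,\hat w),\qquad \partial_t^Kf=K*f_t .
\]
The kernel $K$ is positive and decreasing, with $\int_0^\infty K=1$ and $K*K=e^{-t}$. If $f$ is absolutely continuous on $[0,T]$ and $C^1$ for $t>0$, integration by parts gives
\begin{equation}\label{marchaud}
\partial_t^Kf(t)=K(t)\big(f(t)-f(0)\big)+\int_0^t|K'(\tau)|\big(f(t)-f(t-\tau)\big)\,d\tau .
\end{equation}

\begin{lemma}\label{reform}
Let $U\in C_b^\infty([0,T]\times\R)$ solve \eqref{VES} with $\mu=1$. Then
\begin{equation}\label{memory}
\partial_t^Kv+\hat w_x=0,\qquad \partial_t^K\hat w+\sigma(v)_x=e^{-t}h_0 .
\end{equation}
For every convex pair,
\begin{equation}\label{mement}
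\partial_t^K\eta(\hat U)+q(\hat U)_x\le e^{-t}h_0\,\eta_w(\hat U).
\end{equation}
\end{lemma}

\begin{proof}
The first equation is $K*(v_t+w_x)=0$. Since $\hat w(0)=0$ and $K*\hat w=h-e^{-t}h_0$, we have
\[
\partial_t^K\hat w=(K*\hat w)_t=-\sigma(v)_x+e^{-t}h_0 .
\]
For convex $\eta$, formula \eqref{marchaud} gives $\partial_t^K\eta(\hat U)\le\nabla\eta(\hat U)\cdot\partial_t^K\hat U$. Now \eqref{mement} follows from \eqref{memory}.
\end{proof}

\begin{proposition}[Global existence and uniform bounds]\label{bounds}
For $U_0\in C_b^\infty(\R)$ and $\mu=1$, system \eqref{VES} has a unique global solution in the class of Theorem~\ref{main}. It satisfies
\begin{equation}\label{maxp}
|\Lambda(v)|+|\hat w|\le\|\Lambda(v_0)\|_\infty+\|h_0\|_\infty .
\end{equation}
Moreover $|v|+|w|+|h|\le C$, where $C$ depends only on $\sigma$ and $\|(U_0,v_{0x})\|_\infty$.
\end{proposition}

\begin{proof}
Local existence and uniqueness follow from the usual contraction argument in H\"older spaces. Consider a solution on $[0,T]$. Put $M=\|\Lambda(v_0)\|_\infty$ and $b=\|h_0\|_\infty K*1$, so that $\partial_t^Kb=e^{-t}\|h_0\|_\infty$.

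The function $(v,\hat w-b)$ solves \eqref{memory} with a nonpositive source. Since $\eta_w^M\ge0$, we get $\partial_t^K\eta^M+q^M_x\le0$ along this function. Hence
\[
I(t)=\int_\R e^{-\eps|x|}\eta^M(v,\hat w-b)\,dx
\]
satisfies $I(0)=0$ and $\partial_t^KI\le\eps\|\lambda(v)\|_\infty I$. At a positive maximum of $I$ on $[0,T]$, \eqref{marchaud} gives $\partial_t^KI\ge K(T)I$. This is impossible for small $\eps$, so $I\equiv0$. Together with $\mathsf S_1$ this proves \eqref{maxp}. It also bounds $h=e^{-t}h_0+K*\hat w$.

We now regard
\[
v_t=(\sigma'(v)v_x-h)_x,\qquad w_t=(\sigma'(v)w_x-\sigma(v))_x
\]
as uniformly parabolic linear equations with bounded coefficients and bounded forcing fluxes, and apply the linear theory \cite{LSU,Lie}. The local energy inequality for the first equation bounds $v_x$ in $L^2$ on all unit squares. Hence $w=h-\sigma'(v)v_x$ is bounded in the same norm. The local maximum estimate for the second equation, which holds up to $t=0$ for bounded data, gives $|w|\le C$ with $C$ independent of $T$.

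The De Giorgi--Nash estimate bounds a H\"older norm of $v$. The Schauder estimate in divergence form then bounds H\"older norms of $w$ and $w_x$. Through $h=e^{-t}h_0+e^{-t}*w$ and $\sigma(v)_x=h-w$, each H\"older bound on an $x$-derivative of $w$ gives one on the next derivative of $v$. Iterating, we bound all derivatives on finite time intervals. So the solution is global.
\end{proof}

\subsection{Construction of the Shift Function}
We first recall normal traces \cite{CF2}. Let $U$ be bounded, let the production $\mathbf m$ of a pair be a measure, and let $x=\gamma(t)$ be Lipschitz. There is a bounded function $f_R$ such that, for all test functions $\varphi$,
\begin{equation}\label{GG}
\iint_{x>\gamma}\big(\eta(U)\varphi_t+q(U)\varphi_x\big)+\int_{x>\gamma}\varphi\,d\mathbf m=-\int f_R(t)\varphi(t,\gamma(t))\,dt .
\end{equation}
There is a similar left trace $f_L$, and $\mathbf m=(f_R-f_L)\,dt$ on the graph. Both traces are bounded by $\|q(U)\|_\infty+\|\dot\gamma\|_\infty\|\eta(U)\|_\infty$.

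We say that $U$ has \emph{strong traces} $U_L,U_R$ on $\gamma$ if, for almost every $t_0$,
\[
U(t_0+\eps t,\gamma(t_0)+\eps x)\to U_L(t_0)\mathbf 1_{x<\dot\gamma(t_0)t}+U_R(t_0)\mathbf 1_{x>\dot\gamma(t_0)t}
\]
in $L^1_\loc$ as $\eps\to0$. In that case $f_{L,R}=(q-\dot\gamma\eta)(U_{L,R})$.

\begin{lemma}\label{traces}
An entropy solution has strong traces on every nondecreasing Lipschitz curve $\gamma$. For almost every $t$ the jump $(U_L,U_R,\dot\gamma)$ is admissible, and
\begin{equation}\label{off}
\D\big(B_\eps(t,\gamma(t))\setminus\operatorname{graph}\gamma\big)=o(\eps).
\end{equation}
\end{lemma}

For genuinely nonlinear systems, strong traces were obtained by Talamini \cite{Ta}, following the blow-up method of Vasseur \cite{Va}. We prove Lemma~\ref{traces} by that method in the Appendix.

Now let $U$ be an entropy solution of \eqref{E}--\eqref{Ei}. The energy inequalities relative to $U_\pm$ show that $U=U_\pm$ for $\pm x>Ct$. Put $M=\rho(U_+)$ and define the shift
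\begin{equation}\label{shift}
\X(t)=\inf\{x\ge0:\ \rho(U)\le M\ \text{ a.e. in }(0,t)\times(x,\infty)\}.
\end{equation}
It is nondecreasing, and $\X(0+)=0$. Since $|q^M|\le C\eta^M$ on the range of $U$, inequality \eqref{ent} shows that the support of $\eta^M(U)$ spreads with speed at most $C$. Therefore $\X$ is Lipschitz, and
\begin{equation}\label{ahead}
w\le\wt w(v):=M-|\Lambda(v)|\qquad\text{a.e. in }\{x>\X(t)\}.
\end{equation}

\subsection{Proof of Theorem \ref{unique}}
The energy relative to $U_m$ and its flux are
\[
\eta_m(U)=\tfrac12(w-w_m)^2+\int_{v_m}^v(\sigma-\sigma(v_m)),\qquad
q_m(U)=(w-w_m)(\sigma(v)-\sigma(v_m)).
\]
By Lemmas~\ref{jump} and \ref{traces}, the two traces of $U$ on $x=0$ agree. Set
\[
J(t)=\int_0^tq_m(U(\tau,0))\,d\tau .
\]
The following estimate is proved in Section~\ref{sec4}.

\begin{proposition}[Half-line estimate]\label{half}
Let the 2-wave of $\bar U$ be as in one of Cases 1--4. In Cases 3 and 4 assume also that
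\begin{equation}\label{extra}
\check\rho(U)\le\check\rho(U_+)\qquad\text{a.e. in }\{x>0\}.
\end{equation}
Then $J\ge0$. If $J\equiv0$, then $U=\bar U(x/t)$ almost everywhere in $\{x>0\}$.
\end{proposition}

The additional assumption is always satisfied.

\begin{lemma}\label{outer}
In Cases 3 and 4, every entropy solution of \eqref{E}--\eqref{Ei} satisfies \eqref{extra}.
\end{lemma}

\begin{proof}
Let $N=\check\rho(U_+)$ and $\check\eta(v,w)=\eta^N(v,-w)$. This is a convex entropy. It is nonincreasing in $w$ and vanishes exactly on $\{\check\rho\le N\}$.

If $v_-\le v_m$, then \eqref{order} and its image under $\mathsf S_1$ give $\check\rho(U_-)\le\check\rho(U_m)<N$. So $\check\eta(U)$ vanishes initially, and hence for all time.

Let $v_->v_m$. As $v_m>0$, the 1-wave is a rarefaction on which $r=r_m:=r(U_m)$. By \eqref{order} the data satisfy $\rho\le r_m$. Using $\eta^{r_m}$ in \eqref{ent}, we get
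\[
w\le r_m-|\Lambda(v)|\qquad\text{a.e. in }\R_+\times\R .
\]
Put $\psi(v)=\check\eta(v,r_m-\Lambda(v))$ for $v\ge v_m$, and $\psi=0$ for $v\le v_m$. This function vanishes near $v_m$ and is convex, and $\check\eta(U)\ge\psi(v)$. The production of $\check\eta$ on $\bar U$ is zero, and $\check\eta(\bar U)=0$ for $x>0$. So for almost every $t$ and large $x_1$,
\begin{equation}\label{up}
\int_{-x_1}^0\psi(v)\,dx+\int_0^{x_1}\check\eta(U)\,dx\le\int_{-x_1}^0\psi(\bar v)\,dx .
\end{equation}

Let $\ell\in(v_m,v_-)$. The flux of $v-\ell$ through the ray $x=-\lambda(\ell)t$ is $w+\lambda(\ell)(v-\ell)$. By the convexity of $|\Lambda|$ it is at most $r_m-\Lambda(\ell)$, which is its value for $\bar U$. Therefore
\[
\int_{-x_1}^0(v-\ell)_+\,dx\ge\int_{-x_1}^{-\lambda(\ell)t}(v-\ell)\,dx\ge\int_{-x_1}^0(\bar v-\ell)_+\,dx .
\]
Now $\psi(v)\ge\int_{v_m}^{v_-}\psi''(\ell)(v-\ell)_+\,d\ell$, with equality when $v\le v_-$. Hence $\int_{-x_1}^0\psi(v)\ge\int_{-x_1}^0\psi(\bar v)$. By \eqref{up}, $\check\eta(U)=0$ for $x>0$.
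\end{proof}

The quantity $J$ is unchanged by $\mathsf S_2$, so we may assume that the 2-wave falls under one of Cases 1--4. Proposition~\ref{half} and Lemma~\ref{outer} give $J\ge0$. The symmetry $\mathsf S_1$ changes $J$ into $-J$, so the same argument gives $J\le0$. Thus $J\equiv0$, and Proposition~\ref{half} identifies $U$ on both half-lines. This proves Theorem~\ref{unique}.\qed

\subsection{Proofs of Theorems \ref{vv} and \ref{main}}
\textbf{Compactness and entropy inequalities.}
By Proposition~\ref{bounds} and scaling, $U^\mu$ and $h^\mu=w^\mu+\mu\sigma(v^\mu)_x$ are uniformly bounded. Dropping the superscript, we have
\begin{align*}
\eta_*(v,w)_t+q_*(v,w)_x&=\mu(\sigma'(v)ww_x)_x-\mu\sigma'(v)w_x^2,\\
\eta_*(v,h)_t+q_*(v,h)_x&=\mu(\sigma(v)\sigma(v)_x)_x-\mu(\sigma(v)_x)^2 .
\end{align*}
Hence $\sqrt\mu\,U^\mu_x$ is bounded in $L^2_\loc([0,\infty)\times\R)$. The production of any pair is
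\[
\mu(\eta_w\sigma'w_x)_x-\mu\sigma'w_x(\eta_w)_x ,
\]
so Lemma~\ref{diperna} applies. Along a subsequence, $U^\mu\to U$ almost everywhere.

Let $K_\mu(t)=\mu^{-1}K(t/\mu)$. These kernels form an approximate identity, so $\hat U^\mu=(v^\mu,K_\mu*w^\mu)$ also tends to $U$ in $L^1_\loc$. After scaling, \eqref{mement} becomes
\[
\big(K_\mu*\eta(\hat U^\mu)\big)_t+q(\hat U^\mu)_x\le C\big(K_\mu(t)+\mu^{-1}e^{-t/\mu}\big).
\]
The right side tends to zero locally uniformly in $t>0$. This proves \eqref{ent}.

\textbf{Initial data and convergence at each time.}
Let $0\le\varphi\in C_c^\infty(\R)$ and $0\le t_1\le t_2\le T$. The equations and the first energy identity give
\begin{equation}\label{time}
\begin{aligned}
\Big|\int\varphi\,\big(U^\mu(t_2)-U^\mu(t_1)\big)\,dx\Big|&\le C(t_2-t_1+\sqrt\mu),\\
\int\varphi\,\big(\eta_*(U^\mu(t_2))-\eta_*(U^\mu(t_1))\big)\,dx&\le C(t_2-t_1+\sqrt\mu).
\end{aligned}
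\end{equation}
Take $t_1=0$, let $\mu\to0$, and then let $t_2\to0$ outside a null set. We find that $U(t_2)\rightharpoonup U_0$ and $\limsup\int\varphi\,\eta_*(U(t_2))\le\int\varphi\,\eta_*(U_0)$. Since $\eta_*$ is uniformly convex, the convergence is strong. So $U$ is an entropy solution with data $U_0$.

For Riemann data, Theorem~\ref{unique} gives $U=\bar U(x/t)$, which belongs to $C([0,T];L^2_\loc)$. Consider any sequence $\mu\to0$ and times $t_\mu\to t$. Along a subsequence, $U^\mu(t_1)\to U(t_1)$ in $L^2_\loc$ for $t_1=0$ and for almost every $t_1$. Use \eqref{time} with $t_2=t_\mu$, and then let $t_1\uparrow t$, or take $t_1=0$ if $t=0$. The same convexity argument gives $U^\mu(t_\mu)\to U(t)$ in $L^2_\loc$. This proves Theorem~\ref{vv}.

\textbf{Large-time behavior.}
Proposition~\ref{bounds} gives the existence and the bound in Theorem~\ref{main}. The function $U(Tt,Tx)$ solves \eqref{VES} with $\mu/T$ in place of $\mu$. By \eqref{far}, its data satisfy the assumptions of Theorem~\ref{vv} as $T\to\infty$, with limit \eqref{Ei}. Convergence at $t=1$ is exactly \eqref{conv}. This proves Theorem~\ref{main}.\qed

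\section{The Half-Line Estimate via the Relative Entropy Method}\label{sec4}

We now prove Proposition~\ref{half}. For almost every $t$, and for $x_1>Ct$, the balance of relative energy reads
\begin{equation}\label{balance}
J(t)=\int_0^{x_1}\eta_m(U(t,x))\,dx-x_1\eta_m(U_+)+t\,q_m(U_+)+\D\big((0,t)\times(0,x_1)\big).
\end{equation}
Let $U_L,U_R$ be the traces on $\X$, let $c=\dot\X$, and let $D$ be the dissipation of this jump. The last term in \eqref{balance} is at least $\int_0^tD\,d\tau$, since $D=0$ when $c=0$.

\medskip\noindent\underline{\textbf{Estimate of the speed of the shift.}}
Strong traces are attained only in the mean. A thin set on which $\rho>M$ might therefore carry the front \eqref{shift} without being seen by the traces. To exclude this we use the following curves, which are constructed in the Appendix.

\begin{lemma}\label{curves}
Let $W$ be bounded and have strong traces on all nondecreasing Lipschitz curves. Let $(\eta,q)$ be a pair whose production on $W$ is a Radon measure, with $\eta(W)\ge1$ and $q(W)\ge0$. Then from every point there starts a nondecreasing Lipschitz curve $\gamma$ such that $\dot\gamma$ lies between $(q/\eta)(W_L)$ and $(q/\eta)(W_R)$ almost everywhere.
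\end{lemma}

\begin{lemma}\label{speed}
For almost every $t$, one of the following holds:
\[
\text{\rm(a)}\quad v_L>v_R;\qquad\qquad\text{\rm(b)}\quad v_L\le v_R\ \text{ and }\ c\le\lambda(v_R\vee0).
\]
\end{lemma}

\begin{proof}
Fix a Lebesgue point $t_0$ of $U_L$ at which the conclusions of Lemma~\ref{traces} hold, and suppose that $v_L\le v_R$ there. Write $U_\circ=U_L(t_0)$, $z_\circ=z(U_\circ)$ and $M_\circ=\rho(U_\circ)$. By Lemma~\ref{jump} and \eqref{ahead}, $M_\circ\le M$. It suffices to show that $c=\dot\X(t_0)\le\lambda(v_\circ\vee0)$.

\emph{Step 1: rescaling.}
Let $W=U$ for $x<\X(t)$ and $W=U_\circ$ for $x>\X(t)$. Then $W$ has strong traces on all nondecreasing Lipschitz curves. The pair $(\eta^M,q^M)$ takes the same values on $W$ as on $U$, so its production on $W$ is nonpositive. For an arbitrary pair, the production on $W$ is the production on $U$ restricted to $\{x<\X\}$, plus the measure
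\[
\big[(q-\dot\X\eta)(U_\circ)-(q-\dot\X\eta)(U_L(t))\big]\,dt
\]
on the graph of $\X$.

Move $(t_0,\X(t_0))$ to the origin and dilate by the factor $n$, to obtain $W^n$ and $\X^n$. Then $W^n\to U_\circ$ in $L^1_\loc$ and $\X^n(1)\to c$. By \eqref{off}, Lemma~\ref{convex}(2) and the choice of $t_0$, the production of each pair on $W^n$ tends to zero locally in total variation.

\emph{Step 2: curves that keep up with the front.}
Take $v_1$ in \eqref{exp} below the range of $v$, and set $F_k=e^{-kM_\circ}E_k^+$. The pair $(1+F_k,\beta_kF_k)$ has the speed
\[
c_k(U)=\frac{\beta_kF_k}{1+F_k}\in[0,\beta_k].
\]
On the range of $W$, we have $\beta_k\to\lambda$ uniformly. Hence $c_k\to0$ locally uniformly in $\{r<M_\circ\}$, and $c_k\to\lambda$ locally uniformly in $\{r>M_\circ\}$.

It follows that $q^M-c_k\eta^M\le\eps_k$ on this range, with $\eps_k\to0$. Indeed, the expression is nonpositive for $v\le0$. For $v\ge0$ it is at most $(\lambda-c_k)\eta^M$, and there $\eta^M$ vanishes when $r\le M$.

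Let $\gamma_{n,k}$ be the curve of Lemma~\ref{curves} for $W^n$ and this pair, starting at the origin. At almost every time its speed is at least $c_k(W^n_L)$ or at least $c_k(W^n_R)$. So one of the two normal traces of $(\eta^M,q^M)$ is at most $\eps_k$. Since $f_R\le f_L$, we get $f_R\le\eps_k$. As $\eta^M(W^n)$ vanishes to the right of $\X^n$,
\[
\int_{\gamma_{n,k}(t)}^\infty\eta^M(W^n(t,x))\,dx\le\eps_k\qquad\text{for a.e. }t\in(0,1).
\]
For fixed $n$, let $\gamma$ be a limit of these curves as $k\to\infty$. Then $\rho\le M$ to the right of $\gamma$, and \eqref{shift} gives $\gamma(1)\ge\X^n(1)$. We can therefore choose $k(n)\ge n$ such that $\gamma_n=\gamma_{n,k(n)}$ satisfies $\gamma_n(1)\ge\X^n(1)-1/n$.

\emph{Step 3: the states seen by these curves.}
Push Lebesgue measure on $(0,1)$ forward by $(W^n_L,W^n_R,\dot\gamma_n)$, with the traces taken on $\gamma_n$. Let $\nu$ be a weak limit of these measures, and denote its last variable by $c'$. Then $\int c'\,d\nu\ge c$.

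The productions on the graphs tend to zero. So on the support of $\nu$ the jump of $q-c'\eta$ vanishes for every pair. By Lemma~\ref{jump} the two states coincide, and we regard $\nu$ as a measure in the variables $(U,c')$. By Step 2, on its support
\begin{equation}\label{supp}
0\le c'\le\lambda(v),\qquad c'=0\ \text{ if }r<M_\circ,\qquad c'=\lambda(v)\ \text{ if }r>M_\circ .
\end{equation}
Passing to the limit in \eqref{GG}, we also find that
\begin{equation}\label{zero}
\int(q-c'\eta)\,d\nu=0\qquad\text{for every pair vanishing at }U_\circ .
\end{equation}

Suppose that the maximum of $z$ on the support exceeds $z_\circ$. Take an edge pair in $z$ with threshold just below this maximum. Since $-\lambda-c'<0$, the integrand in \eqref{zero} is nonpositive, and it is negative on a set of positive measure. This is impossible. The minimum of $z$ is treated in the same way, so $z=z_\circ$ on the support.

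Suppose next that the maximum of $r$ exceeds $M_\circ$. Take an edge pair in $r$ with threshold above $M_\circ$ and just below this maximum. Where it is nonzero on the support, $c'=\lambda(v)$. On the half-line $z=z_\circ$, $r>M_\circ\ge z_\circ$ we have $v>0$, so $\lambda$ is strictly increasing in $r$. Then \eqref{edgeflux} contradicts \eqref{zero} again. Hence $r\le M_\circ$ on the support.

By \eqref{supp}, $c'$ can now be positive only at $(r,z)=(M_\circ,z_\circ)$, where $v=v_\circ\vee0$. Therefore $c\le\int c'\,d\nu\le\lambda(v_\circ\vee0)$.
\end{proof}

Set $p=v_R$ in alternative (a) and $p=v_R\vee0$ in alternative (b). In Cases 2 and 3, replace $p$ by $v_m$ if it exceeds $v_m$. Then
\begin{equation}\label{p}
\begin{aligned}
&c\ge\lambda(p)&&\text{if }p<0,\\
&D\ge c\int_p^{v_m}\big[\sigma(p)+c^2(\ell-p)-\sigma(\ell)\big]\,d\ell&&\text{if }p\le v_m .
\end{aligned}
\end{equation}
The second line is trivial for $p=v_m$. Otherwise, in (a) both lines follow from Lemma~\ref{jump}. In (b) we have $p\ge0$ and $c\le\lambda(p)$, so the integrand is nonpositive by convexity.

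\medskip\noindent\underline{\textbf{Estimate of the energy ahead of the shift in Cases 1--3.}}
The function $\wt w$ in \eqref{ahead} is concave, with $\wt w(v_+)=w_+$ and $\wt w(v_*)=w_*$. Put
\[
\wt\lambda=\wt w'=-\lambda\operatorname{sgn}v,\qquad d(v)=\int_{v_*}^v(s-\wt\lambda),\qquad \kappa=w_m-M .
\]
In Cases 2 and 3 we have $M=z(U_+)$. Using \eqref{order}, we see that in these cases
\begin{equation}\label{kappa}
\wt\lambda\le s\ \text{ and }\ d\ge0\ \text{ on }[v_*,\infty),\qquad \kappa>\Lambda(v_m)>0 .
\end{equation}
Let $H_0(v)=\eta_m(v,\wt w(v))$, and define
\[
H(v)=\begin{cases}
H_0(v),& v\le v_*,\\
0,& v\ge v_*\quad\text{(Case 1)},\\
H_0(v)-\kappa\,d(v),& v\ge v_*\quad\text{(Cases 2 and 3)},
\end{cases}
\qquad
P(v)=q_m(U_+)+\int_{v_+}^vH'\wt\lambda .
\]
In Case 3, \eqref{extra} and \eqref{ahead} give $|\Lambda(v)|\le|\Lambda(v_+)|$, and hence $v\ge v_+$, ahead of $\X$. In that case we consider $H$ on $[v_+,\infty)$ only.

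The function $H$ is $C^1$ and convex, and $H'\le0$ for $v\le0$. Indeed, for $v<v_*$,
\[
H''=2\lambda^2-\lambda'\,(w_m-\wt w)>0 .
\]
For $v\ge v_*$ in Cases 2 and 3,
\[
H=\tfrac12\Lambda^2+\int_{v_m}^v(\sigma-\sigma(v_m))-\kappa sv+\mathrm{const},
\]
which is convex and has negative derivative at $0$. The derivatives match at $v_*$, because $H_0'(v_m)=0$ in Case 1 and $d'(v_*)=0$ in Case 2.

Wherever $H_0$ enters the definition of $H$ we have $\wt w\le w_m$. So \eqref{ahead} gives
\begin{equation}\label{below}
\eta_m(U)\ge H(v)\qquad\text{a.e. in }\{x>\X(t)\}.
\end{equation}
Equality requires $v\le v_*$ and $w=\wt w(v)$.

\begin{lemma}\label{levels}
Let $\Psi=D+P(p)-cH(p)$. In Cases 1--3, for almost every $t$,
\begin{equation}\label{key}
J(t)\ge\int_0^{\X(t)}\eta_m(U)\,dx+\int_{\X(t)}^{x_1}\big(\eta_m(U)-H(v)\big)\,dx+\int_0^t\Psi\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
For $\ell\in[v_+,0]$ let $\Theta_\ell$ be the Lipschitz function with
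\[
\partial_x\Theta_\ell=\ell-v,\qquad \partial_t\Theta_\ell=w-\wt w(\ell),\qquad\Theta_\ell(0,0)=0 .
\]
Its derivative along $\X$ is
\[
g(\tau,\ell)=w_R-\wt w(\ell)-c(v_R-\ell).
\]
Ahead of $\X$, it is nonincreasing on lines of speed $\lambda(\ell)$. This follows from \eqref{ahead} and the concavity of $\wt w$, first for almost every line and then for every line by continuity.

We assign to the level $\ell$ the position
\begin{equation}\label{Xl}
\X_\ell(t)=\max_{0\le\tau\le t}\big\{\X(\tau)+\lambda(\ell)(t-\tau)\big\},
\end{equation}
and put $O_\ell=\{\tau>0:\X_\ell(\tau)>\X(\tau)\}$. Let $(t_1,t_2)$ be a component of $O_\ell\cap(0,t)$. On it, $\X_\ell$ is a line of speed $\lambda(\ell)$ that starts on $\X$. Hence
\[
\int_{t_1}^{t_2}g\,d\tau\le\Theta_\ell(t_2,\X(t_2))-\Theta_\ell(t_2,\X_\ell(t_2))=\int_{\X(t_2)}^{\X_\ell(t_2)}(v-\ell)\,dx .
\]
The right side vanishes unless $t_2=t$. Summing over the components gives
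\begin{equation}\label{layer}
\int_{\X(t)}^{x_1}(v-\ell)_+\,dx\ge\int_{\X(t)}^{\X_\ell(t)}(v-\ell)\,dx\ge\int_{O_\ell\cap(0,t)}g(\tau,\ell)\,d\tau .
\end{equation}
Since $\Theta_{v_+}=0$ for $x\ge Ct$, we also have $\int_{\X(t)}^{x_1}(v-v_+)\,dx=\int_0^tg(\tau,v_+)\,d\tau$.

The sets $O_\ell$ shrink as $\ell$ increases. Let
\[
\wt v(\tau)=\sup\big(\{v_+\}\cup\{\ell\in[v_+,0]:\tau\in O_\ell\}\big).
\]
If $\tau\notin O_\ell$ and $\X$ is differentiable at $\tau$, then $c\ge\lambda(\ell)$. Thus $c\ge\lambda(\wt v)$ whenever $\wt v<0$.

By convexity,
\begin{equation}\label{taylor}
H(v)\ge H(v_+)+H'(v_+)(v-v_+)+\int_{v_+}^0H''(\ell)(v-\ell)_+\,d\ell .
\end{equation}
Insert \eqref{taylor} and \eqref{layer} into \eqref{balance}, and note that $H(v_+)=\eta_m(U_+)$. We obtain \eqref{key} with $D+G$ in place of $\Psi$, where
\begin{align*}
G&=P(v_+)-cH(v_+)+H'(v_+)g(\tau,v_+)+\int_{v_+}^{\wt v}H''(\ell)g(\tau,\ell)\,d\ell\\
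&=P(\wt v)-cH(\wt v)+H'(\wt v)g(\tau,\wt v).
\end{align*}
The second line is an integration by parts, using $\partial_\ell g=c-\wt\lambda$.

It remains to compare $\wt v$ with $p$. By \eqref{ahead},
\[
g(\tau,\wt v)\le\int_{\wt v}^{v_R}(\wt\lambda-c)\le\int_{\wt v}^p(\wt\lambda-c).
\]
For the last inequality, note that $p\ne v_R$ in only two situations. Either $v_R<0=p$ and $c\le\lambda(0)$, or $v_R>p=v_m>0$. In both, $\int_{v_R}^p(\wt\lambda-c)\ge0$. Since $H'(\wt v)\le0$, we conclude that
\[
G\ge P(p)-cH(p)+\int_{\wt v}^p\big(H'(\ell)-H'(\wt v)\big)\big(c-\wt\lambda(\ell)\big)\,d\ell .
\]
Each of $\wt v$ and $p$ is nonnegative or satisfies $\lambda\le c$. Hence $\wt\lambda\le c$ between them. As $H$ is convex, the last integral is nonnegative, in either order of its limits.
\end{proof}

\begin{lemma}\label{point}
In Cases 1--3 we have $\Psi\ge0$. The inequality is strict if $p<v_*$. In Cases 2 and 3 it is strict unless $(c-s)(v_m-p)=d(p)$.
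\end{lemma}

\begin{proof}
In Case 1 with $p\ge v_m$ we have $\Psi=D$. So assume $p\le v_m$, and put
\[
\Delta=v_m-p,\qquad d=d(p),\qquad \omega=(c-s)\Delta-d,\qquad
Q=\int_{v_*}^p(s-\wt\lambda)(c-\wt\lambda).
\]
From \eqref{RH} and $\wt\lambda^2=\sigma'$ we get
\begin{equation}\label{Sigma}
w_m-\wt w(p)=c\Delta-\omega,\qquad
\Sigma:=\sigma(v_m)-\sigma(p)=c^2\Delta-(c+s)\omega-Q .
\end{equation}
Then \eqref{p} yields
\begin{equation}\label{core}
\begin{aligned}
D+q_m(p,\wt w(p))-cH_0(p)
&\ge-c\Sigma\Delta+\tfrac12c^3\Delta^2+(c\Delta-\omega)\Sigma-\tfrac c2(c\Delta-\omega)^2\\
&=\big(s+\tfrac c2\big)\omega^2+\omega Q .
\end{aligned}
\end{equation}
Note also that $\frac{d}{dv}q_m(v,\wt w(v))=\wt\lambda H_0'$.

If $p<v_*$, the left side of \eqref{core} is $\Psi$. By \eqref{p}, $s<\lambda<c$ on $(p,v_*)$. Hence $Q>0$ and $d<(c-s)\Delta$. So $\omega>0$ and $\Psi>0$.

It remains to treat Cases 2 and 3 with $v_*\le p\le v_m$. There
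\[
\Psi\ge\big(s+\tfrac c2\big)\omega^2+(\omega+\kappa)Q,\qquad \omega+\kappa=c\Delta-|\Lambda(p)| .
\]
The claim is clear if $(\omega+\kappa)Q\ge0$. Otherwise there are three possibilities, in which we use \eqref{kappa}.

\emph{(i) $Q<0<\omega+\kappa$.}
Since $Q=(c-s)d+\int_{v_*}^p(s-\wt\lambda)^2$, we have $c<s$ and $|Q|\le(s-c)d$. Also $|\omega|=(s-c)\Delta+d$. Therefore
\[
(\omega+\kappa)|Q|\le c\,(s-c)\Delta\,d\le\tfrac c4\omega^2,
\]
and $\Psi\ge s\omega^2$.

\emph{(ii) $\omega+\kappa<0<Q$ and $p\le0$.}
Here $c\Delta<|\Lambda(p)|\le s\Delta$, so $c<s$ and $d\le|\omega|$. Since $0<\wt\lambda\le s$ on $(v_*,p)$, we have $Q\le cd$. Together with $|\omega+\kappa|\le|\omega|$ this gives $\Psi\ge(s-\frac c2)\omega^2\ge\frac s2\omega^2$.

\emph{(iii) $\omega+\kappa<0<Q$ and $p>0$.}
Put $b=-(\omega+\kappa)>0$, so that $|\omega|=\kappa+b$. Then $c\Delta=\Lambda(p)-b\le\kappa-b$. Since $\Sigma\ge0$, \eqref{Sigma} gives
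\[
Q\le c(\kappa-b)+(c+s)(\kappa+b)=2c\kappa+s|\omega| .
\]
As $2\kappa b\le\frac12\omega^2$, we get $bQ\le\frac c2\omega^2+sb|\omega|$. Hence $\Psi\ge s\kappa|\omega|>0$.
\end{proof}

\noindent\underline{\textbf{Proof of Proposition \ref{half} in Cases 1--3.}}
By \eqref{below} and Lemma~\ref{point}, all three terms in \eqref{key} are nonnegative. So $J\ge0$.

Suppose that $J\equiv0$. Then every inequality used above is an equality. Thus $U=U_m$ for $0<x<\X(t)$. Ahead of $\X$ we have $w=\wt w(v)$ and $v\le v_*$, and equality in \eqref{taylor} gives $v\ge v_+$. In particular $v_R\le v_*$. Also $\Psi=0$ almost everywhere.

In Case 1, alternative (a) is impossible: either $p<v_*$, or $p=v_m$ and $\Psi=D>0$. Hence $c\le\lambda(0)\le s$.

In Cases 2 and 3, alternative (b) would give $p=0$ and $c\le\lambda(0)<s$, so that $\Psi>0$. Hence (a) holds, and Lemma~\ref{point} gives $p=v_*$ and $c=s$.

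In all three cases, $\X_\ell(t)=\lambda(\ell)t$ for $v_+<\ell<v_*$. Since $H''>0$ there, \eqref{layer} is an equality for almost every such $\ell$. This means that $v\ge\ell$ for $\X(t)<x<\lambda(\ell)t$, and $v\le\ell$ for $x>\lambda(\ell)t$. Therefore $U=\bar U(x/t)$ for $x>0$.\qed

\medskip\noindent\underline{\textbf{Proof of Proposition \ref{half} in Case 4.}}
Ahead of $\X$, \eqref{ahead}, \eqref{extra} and the convexity of $|\Lambda|$ give
\[
|w-w_+|\le\Lambda(v_+)-|\Lambda(v)|\le\lambda(v_+)(v_+-v).
\]
Define $\Theta=\Theta_{v_+}$ as before, and let $\mathbf Y=\X_{v_+}$ be given by \eqref{Xl}. Ahead of $\X$ we have $\Theta_x\ge0$, hence $\Theta\le0$. We also have $\Theta_t+\lambda(v_+)\Theta_x\ge0$ there.

From a point to the right of $\mathbf Y$, the backward line of speed $\lambda(v_+)$ stays ahead of $\X$. It reaches $t=0$ at a point where $\Theta=0$. So $\Theta=0$, and hence $U=U_+$, to the right of $\mathbf Y$.

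Where $\mathbf Y>\X$, the speed of $\mathbf Y$ is $\lambda(v_+)$. Almost everywhere else, $\mathbf Y$ has the same speed and traces as $\X$. Thus Lemma~\ref{speed} and \eqref{p} hold on $\mathbf Y$, with $p=v_+=v_*$. The computation \eqref{core} applies with $d=Q=0$, and \eqref{balance} gives
\[
J(t)\ge\int_0^{\mathbf Y(t)}\eta_m(U)\,dx+(v_m-v_+)^2\int_0^t\Big(s+\frac{\dot{\mathbf Y}}2\Big)(\dot{\mathbf Y}-s)^2\,d\tau .
\]
So $J\ge0$. If $J\equiv0$, then $\mathbf Y(t)=st$ and $U=U_m$ for $0<x<st$.\qed

\section{Appendix}

\noindent\textbf{A.1 Proof of Lemma \ref{traces}.}
The part of $\D$ off the graph is singular with respect to length on the graph. So \eqref{off} holds almost everywhere, by differentiation of measures. The normal traces depend continuously on the pair in the uniform norm over the range of $U$, and the space of pairs is separable in that norm. Hence almost every $t_0$ is a Lebesgue point of the normal traces of all pairs. Fix such a $t_0$ at which \eqref{off} holds and $c=\dot\gamma(t_0)\ge0$ exists.

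Since $U$ is bounded, $\D(B_\eps)\le C\eps$. By Lemmas~\ref{convex}(2) and \ref{diperna}, the dilations of $U$ about $(t_0,\gamma(t_0))$ are precompact in $L^1_\loc$. Let $V$ be a limit, and use the coordinates $t$ and $y=x-ct$. For every pair, with $g=q-c\eta$, we have
\[
\eta(V)_t+g(V)_y=0\qquad\text{in }y>0,
\]
and the normal trace on $y=0$ is the constant $f=f_R(t_0)$. So there is a Lipschitz function $\Phi$ with
\[
\Phi_t=g(V),\qquad\Phi_y=-\eta(V),\qquad\Phi(t,0)=ft .
\]

\emph{Claim.} There are no two pairs such that $g_i(V)\not\equiv0$ and, for some $\eps>0$,
\[
g_i(V)\ge\eps|\eta_i(V)|\quad(i=1,2),\qquad g_1(V)g_2(V)=0\qquad\text{a.e. in }y>0 .
\]

Suppose that such pairs exist. The first inequality gives
\[
\Phi_i(t-y/\eps,0)\le\Phi_i(t,y)\le\Phi_i(t+y/\eps,0).
\]
Since $\Phi_i\not\equiv0$, we have $f_i>0$, and we normalize $f_i=1$. Put $S=\Phi_1+\Phi_2$ and $Z=\Phi_1-\Phi_2$. At almost every point one of the $\nabla\Phi_i$ vanishes, so $\nabla Z=\pm\nabla S$. For $0\le\varphi\in C_c^\infty(\R)$, the form $Z^2\varphi(S)\,dS$ is therefore closed. Thus
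\[
\int_\R Z^2\varphi(S)S_t\,dt
\]
takes the same value for almost every $y$. This value is zero, because $|Z|\le Cy$. Since $S_t\ge0$, it follows that $ZS_t=0$ almost everywhere. Where $S_t=0$ both gradients vanish, so $Z\nabla Z=0$ and $Z\equiv0$. But then $\nabla S=0$, which contradicts $S(t,0)=2t$. This proves the claim.

Suppose that $z(V)$ is not constant in $y>0$. Take two edge pairs in $z$, with thresholds just below its essential supremum and just above its essential infimum. Since $\lambda+c\ge\lambda(0)$, they have the properties in the claim, after a change of sign if necessary. So $z(V)$ is constant.

Suppose next that $r(V)$ is not constant. On the line $z=z(V)$, the function $\lambda-c$ has at most two zeros. Choose two edge pairs in $r$ in the same way, with no zero at a threshold or strictly between it and the corresponding extreme value. By \eqref{edgeflux}, each $g_i$ has one sign on the range of $V$. The ratio $|g_i/\eta_i|$ is a weighted mean of $|\lambda-c|$. It is continuous and positive up to the extreme value, and has a positive limit at the threshold. So it is bounded below, and the claim is contradicted again.

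Thus $V$ equals a constant $U_R$ in $y>0$, and $(q-c\eta)(U_R)=f_R(t_0)$ for all pairs. Two different states with this property would form an admissible jump with $D=0$, which Lemma~\ref{jump} excludes. Hence $U_R$ does not depend on the subsequence. The half-plane $y<0$ is treated in the same way. Finally, the jump is admissible because $f_R\le f_L$ for convex pairs.\qed

\medskip\noindent\textbf{A.2 Proof of Lemma \ref{curves}.}
Mollify $\eta(W)$, $q(W)$ and their production $\mathbf m$ in $(t,x)$, with a nonnegative even kernel of radius $\delta$. Let $\gamma_\delta$ solve $\dot\gamma_\delta=q_\delta/\eta_\delta$, starting at the given point. Along a subsequence, $\gamma_\delta$ converges locally uniformly to a nondecreasing Lipschitz curve $\gamma$. The mollified field has no flux through $\gamma_\delta$, so
\[
\iint_{x>\gamma_\delta}(\eta_\delta\varphi_t+q_\delta\varphi_x)+\int(\varphi\mathbf 1_{x>\gamma_\delta})_\delta\,d\mathbf m=0 .
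\]
Off the graph of $\gamma$, the functions $(\mathbf 1_{x>\gamma_\delta})_\delta$ converge pointwise to $\mathbf 1_{x>\gamma}$. On the graph, a subsequence converges weakly-$*$ in $L^\infty(|\mathbf m|)$ to some $\theta$ with values in $[0,1]$. Comparing the limit with \eqref{GG}, we get $f_R=\theta(f_R-f_L)$. Hence $f_Lf_R\le0$ almost everywhere. Since $f_{L,R}=(q-\dot\gamma\eta)(W_{L,R})$ and $\eta>0$, this is the assertion.\qed

\end{document}
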